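# Center manifolds and Hopf bifurcation for quasilinear hyperbolic systems on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kmit and Recke proved Hopf bifurcation theorems for semilinear hyperbolic problems. They asked whether a quasilinear version exists, and whether the direction of bifurcation determines stability. We answer both questions for systems on an interval. Spectral hypotheses alone do not suffice: we give a strictly hyperbolic system with a simple transversal Hopf pair, a spectral gap, and no nonzero periodic solution. Under an explicit boundary condition, which this example misses only at the endpoint, we prove a center manifold theorem, a reduction principle, and Hopf's theorem with exchange of stability.

## 1. The problem and previous results

We study

$$
\partial_xu+a(x,u,\lambda)\,\partial_tu=f(x,u,\lambda)\quad(0\le x\le1),\qquad B(u_\partial,\lambda)=0. \tag{1}
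$$

Here $u\in\mathbb R^n$, $\lambda\in\mathbb R^\ell$, $u_\partial(t)=(u(t,0),u(t,1))$, and $B$ takes values in $\mathbb R^n$. The data are $C^\infty$, and $u=0$ is a solution for $\lambda=0$. We assume that $a(x,0,0)$ has $n$ distinct real eigenvalues for every $x$.

Every strictly hyperbolic system with nonzero speeds has this form, the eigenvalues of $a$ being the reciprocal speeds. Allowing a zero eigenvalue of $a$ lets us include second-order wave equations.

The closest earlier results are the following.

* **Semilinear problems.** Kmit and Recke proved Hopf's theorem for first-order systems [2] and for wave equations with delay [3]. Lichtner, Radziunas and Recke [4] obtained center manifolds.
* **Forced quasilinear problems.** Small bounded and periodic solutions are constructed in [5, 6]. There the linearization is invertible, so no bifurcation occurs.
* **Other quasilinear settings.** Renardy [7] proved an abstract center manifold theorem and applied it to viscoelastic convection. To my knowledge it has not been shown to cover (1). As reported in [2], a Hopf theorem for second-order Dirichlet problems is stated without proof in [8]. Shatah and Zeng [9] construct stable and unstable manifolds for a large class of quasilinear equations.

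Kmit and Recke write in [2]: "We do not know if generalizations … to higher space dimensions and/or to quasilinear systems exist and how they should look like." In [3] they repeat this and add the stability question. We settle the quasilinear question and the stability question for (1). We do not treat delays or higher space dimensions.

The obstacle is loss of derivatives: a small change of $a$ is not a small perturbation of the operator. We start from the key idea of Kmit and Recke's Fredholm theorem [1]. Because different waves travel at different speeds, an integration by parts shows that their coupling gains one time derivative. Lemma 5 gives an operator form of this idea that survives time-dependent changes of the speeds.

## 2. Results

After a linear change of unknowns depending on $x$, we have

$$a_0(x):=a(x,0,0)=\operatorname{diag}(a_1(x),\dots,a_n(x)).$$

Put $b=-\partial_uf(x,0,0)$, $B_0=\partial_{u_\partial}B(0,0)$ and $\beta_j=\int_0^1b_{jj}\,dx$. We use two conditions.

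**(N)** There are nonzero real numbers $J_1,\dots,J_n$ such that the quadratic form $\sum_jJ_j\big(e^{2\beta_j}v_j(1)^2-v_j(0)^2\big)$ is positive definite on $\ker B_0\subset\mathbb R^{2n}$.

**(D)** Condition (N) holds, and for each $j$ either $J_ja_j>0$ on $[0,1]$, or $a_j\equiv0$ and $\det a(x,u,\lambda)\equiv0$.

Neither condition restricts the off-diagonal part of $b$. Define

$$L(s)v=\big(v'+(sa_0+b)v,\ B_0v_\partial\big),\qquad L(s):H^1(0,1)\to L^2(0,1)\times\mathbb C^n .$$

The *eigenvalues* are the points where $L(s)$ is not invertible. They are the zeros of the entire characteristic determinant $\Xi(s)$. Under (N), only finitely many are imaginary (Section 3.2). Let $Z$ be their real generalized eigenspace, and let $\Lambda:Z\to Z$ generate the linearized flow on it. Fix any integer $k\ge5$.

**Theorem 1 (center manifold).** Assume (N). There are a neighborhood $\mathcal U$ of $0$ in $Z\times\mathbb R^\ell$, constants $\delta,C>0$, and $C^k$ maps $\Phi:\mathcal U\to C^k([0,1];\mathbb R^n)$ and $G:\mathcal U\to Z$ with

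$$\Phi(\xi,0)=\xi+O(|\xi|^2),\qquad G(\xi,0)=\Lambda\xi+O(|\xi|^2),$$

such that:

1. If $z'=G(z,\lambda)$, then $u(t)=\Phi(z(t),\lambda)$ solves (1).
2. Every $C^1$ solution on $\mathbb R\times[0,1]$ with $|\lambda|+\|u\|_{C^1}\le\delta$ has this form, with $\sup|z|\le C\sup|u|$.

Write $z_\xi$ for the solution of $z'=G(z,\lambda)$ with $z(0)=\xi$, and $u_\xi=\Phi(z_\xi,\lambda)$. Put

$$[u](t)=\|u(t)\|_{H^1(0,1)}+\|\partial_tu(t)\|_{H^1(0,1)}.$$

**Theorem 2 (reduction principle).** Assume (D) and that no eigenvalue has positive real part. There are $\delta,\gamma,C>0$ with the following property. Let $u$ be a $C^3$ solution on $[0,T)\times[0,1]$, where $T\le\infty$. Let $d=[u-u_\xi](0)$, with $|\lambda|,|\xi|,d\le\delta$. Suppose that either

* (a) $\|u\|_{C^1([0,T)\times[0,1])}\le\delta$, or
* (b) $|z_{\xi'}|\le\delta$ on $[0,T)$ whenever $|\xi'-\xi|\le Cd$.

Then there is $\xi'$ with $|\xi'-\xi|\le Cd$ such that $[u-u_{\xi'}](t)\le Cd\,e^{-\gamma t}$ on $[0,T)$.

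This estimate controls the $C^1$ norm, so in case (b) it excludes gradient blow-up.

**Theorem 3 (Hopf bifurcation).** Assume (N). Let $\lambda\in\mathbb R$, and let $u=0$ solve (1) for all $\lambda$. Suppose that

* $i\omega_0$, with $\omega_0>0$, is a simple zero of $\Xi$, with eigenfunction $v_0$;
* $\Xi(ij\omega_0)\ne0$ for all integers $j\ne\pm1$;
* the continuation $s(\lambda)$ of $i\omega_0$ satisfies $\operatorname{Re}s'(0)\ne0$.

Then there is a $C^{k-1}$ family of $2\pi/\omega(r)$-periodic $C^k$ solutions

$$u^r=r\operatorname{Re}(e^{i\omega(r)t}v_0)+O(r^2)$$

at $\lambda=\lambda(r)$, where $\omega(0)=\omega_0$ and $\lambda(0)=\lambda'(0)=0$. Up to time shifts, these are the only nonzero $C^1$-small periodic solutions with $\lambda$ near $0$ and period near $2\pi/\omega_0$.

Suppose in addition that (D) holds and that all eigenvalues other than $\pm i\omega_0$ have negative real part. Let $r\neq0$ be small.

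* If $\lambda''(0)\operatorname{Re}s'(0)>0$, then $u^r$ is exponentially orbitally stable with asymptotic phase, in the norm $[\,\cdot\,]$ and among $C^3$ solutions.
* If $\lambda''(0)\operatorname{Re}s'(0)<0$, then $u^r$ is orbitally unstable.

**Theorem 4 (spectral hypotheses are not enough).** There is a family of systems (1), indexed by $\mu\in[0,\frac12]$, with $n=5$, analytic coefficients, positive speeds and linear boundary conditions, such that:

1. The determinant $\Xi$ is independent of $\mu$ and tends to $1$ as $|s|\to\infty$ in $\operatorname{Re}s\ge-1$.
2. The three spectral hypotheses of Theorem 3 hold with $\omega_0=1$. All other eigenvalues lie in a half-plane $\operatorname{Re}s\le-c<0$.
3. Condition (D) holds for $\mu<\frac12$.
4. For $\mu=\frac12$ and $|\lambda|<\log5$ there is no nonzero periodic $C^1$ solution, of any period or amplitude.

### The conditions in familiar cases

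**Reflection conditions.** Suppose $a_0$ is invertible and the linearized boundary condition is $u_{\rm in}=K_0u_{\rm out}$. Put $K=\operatorname{diag}(e^{-\beta_j\operatorname{sgn}a_j})K_0$. Then (D) says that $\|DKD^{-1}\|_2<1$ for some positive diagonal matrix $D$. This is the condition of Coron, Bastin and d'Andréa-Novel [10].

By Perron–Frobenius theory, it holds if the matrix $(|K_{ij}|)$ has spectral radius less than $1$. In particular, it follows from the hypothesis $R_0R_1<1$ of [2].

**Wave equations.** Consider

$$U_{tt}=c(x,U,U_t,U_x,\lambda)^2U_{xx}+g(x,U,U_t,U_x,\lambda),\qquad U(t,0)=U_x(t,1)=0,$$

with $c>0$. It is equivalent to

$$U_x=q,\quad p_x=q_t,\quad q_x=c^{-2}(p_t-g),\qquad U(t,0)=p(t,0)=q(t,1)=0.$$

Let $c_0(x)$ and $g_p(x)$ be the values of $c$ and $\partial g/\partial U_t$ at the trivial state. In the unknowns $U$ and $p_\pm=p\mp c_0q$ we have $a_0=\operatorname{diag}(0,1/c_0,-1/c_0)$ and $\beta_+-\beta_-=-\int_0^1g_p/c_0$. The form in (N) is

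$$J_0U(1)^2+(J_+e^{2\beta_+}+J_-e^{2\beta_-})p_+(1)^2-(J_++J_-)p_+(0)^2 .$$

Hence (N) holds exactly when $\int_0^1g_p/c_0\ne0$, which is the condition used in [3] for the semilinear equation. Condition (D) holds exactly when this integral is negative.

## 3. Linear theory

For a time interval $I$ put

$$\|w\|_X=\sup_x\|w(\cdot,x)\|_{L^2(I)},\qquad \|(h,g)\|_Y=\|h\|_{L^2(I\times(0,1))}+\|g\|_{L^2(I)}.$$

The space $X$ consists of the bounded weakly continuous maps $[0,1]\to L^2(I)$. For a Lipschitz matrix $\alpha(t,x)$ write $A=a_0+\alpha$ and

$$L_\alpha w=(\partial_xw+A\partial_tw+bw,\ B_0w_\partial),\qquad L=L_0.$$

Put $\langle w\rangle_t=\|(Aw)(t)\|_{L^2(0,1)}$ and $\langle w\rangle_{\pm\infty}=0$. We treat two cases together, writing $I=(t_0,t_1)$.

* **Case I:** (N) holds and $I=\mathbb R$.
* **Case II:** (D) holds, $-\infty\le t_0<t_1<\infty$, and $\operatorname{rank}A=\operatorname{rank}a_0$ everywhere.

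Let $Sw(t)=\int_{t_0}^te^{\tau-t}w(\tau)\,d\tau$, so that $\partial_tS=1-S$.

### 3.1 The coupling is of lower order

**Lemma 5.** Let $\alpha$ be diagonal, with $|\alpha|+|\partial_t\alpha|\le\delta$ and $\delta$ small. In both cases, all $w\in H^1(I\times(0,1))$ satisfy

$$\|w\|_X+\langle w\rangle_{t_1}\le C\big(\|L_\alpha w\|_Y+\|Sw\|_X+\langle w\rangle_{t_0}\big),$$

with $C$ independent of $I$ and $\alpha$.

*Proof.* Integration by parts gives

$$S(A\partial_tw)=(1-S)(Aw)-S(\alpha_tw)-e^{t_0-t}(Aw)(t_0).$$

Consequently

$$\|L(Sw)-SL_\alpha w\|_Y\le C(\delta\|w\|_X+\langle w\rangle_{t_0}). \tag{2}$$

Let $\mathcal R=\|L_\alpha w\|_Y+\|Sw\|_X+\delta\|w\|_X+\langle w\rangle_{t_0}$. By (2), we have in $L^2$

$$\partial_xSw=-a_0w+O(\mathcal R),\qquad \partial_tSw=w+O(\mathcal R).$$

Split $b=b^d+b^o$ into its diagonal and off-diagonal parts. Define $H_{jj}=0$ and $H_{ij}=b_{ij}/(a_i-a_j)$ for $i\ne j$. Then $a_0H-Ha_0=b^o$. Set $v=w+HSw$. The coupling cancels:

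$$h:=\partial_xv+A\partial_tv+b^dv=(-b^o+a_0H-Ha_0)w+O(\mathcal R)=O(\mathcal R).$$

Also $\|B_0v_\partial\|_{L^2}\le C\mathcal R$ and $\langle v\rangle_{t_0}=\langle w\rangle_{t_0}$.

As in [10], we use exponential weights

$$q_j(x)=J_j\exp\Big(2\int_0^xb_{jj}-\kappa x\operatorname{sgn}J_j\Big),\qquad\kappa>0.$$

They give the identities

$$\partial_x(q_jv_j^2)+\partial_t(q_jA_{jj}v_j^2)+\kappa|q_j|v_j^2=2q_jv_jh_j+q_j(\partial_t\alpha_{jj})v_j^2. \tag{3}$$

By (N), for a fixed small $\kappa$,

$$\sum_j\big[q_jv_j^2\big]_{x=0}^{x=1}\ge c|v_\partial|^2-C|B_0v_\partial|^2 .$$

In Case II, $\sum_jq_jA_{jj}v_j^2$ is comparable to $|Av|^2$. In Case I there are no boundary terms in time. Summing (3) and integrating therefore gives, for small $\delta$,

$$\|v\|_{L^2}+\|v_\partial\|_{L^2}+\langle v\rangle_{t_1}\le C\mathcal R .$$

Integrating each identity (3) over $I\times(0,x)$ now gives $\|v\|_X\le C\mathcal R$. Finally, $w=v-HSw$ and $\|Sw(t_1)\|_{L^2}\le\|w\|_X$. Absorbing $\delta\|w\|_X$ finishes the proof. ∎

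### 3.2 Shifting the imaginary eigenvalues

Apply Lemma 5 with $\alpha=0$ to $e^{i\omega t}\sqrt\nu\,\psi(\nu t)v(x)$, where $\psi$ is a bump function, and let $\nu\to0$. For $s=i\omega$ we obtain

$$\|v\|_\infty\le C\|L(s)v\|+C|1+s|^{-1}\|v\|_\infty .$$

Under (D) the same inequality holds for $\operatorname{Re}s>0$, by Case II applied to $e^{st}v(x)$ on $(-\infty,0)$.

The operator $L(s)$ is Fredholm of index zero. Hence $L(s)^{-1}:L^2\times\mathbb C^n\to C[0,1]$ exists and is uniformly bounded for all large such $s$. In particular, there are finitely many imaginary eigenvalues.

Write $L(s)=L(0)+sE$, where $Ev=(a_0v,0)$. Let

$$R=\frac1{2\pi i}\oint L(s)^{-1}ds,\qquad P=RE,\qquad Q=ER,$$

where the contour encloses exactly the imaginary eigenvalues. We use the Riesz decomposition for linear pencils [11, Ch. IV.1]. It states that $P$ and $Q$ are projections and that $L(s)$ splits into two blocks:

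* a block $\operatorname{ran}P\to\operatorname{ran}Q$, equal to $E(s-\Lambda)$, on which $E$ is invertible;
* a block $\ker P\to\ker Q$, invertible for all $s$ inside the contour.

The projection $P$ is real, has finite rank, and is bounded on $L^2$. Its real range is $Z$, which consists of smooth functions. The spectrum of $\Lambda$ is imaginary, so $e^{t\Lambda}$ grows at most polynomially.

Define

$$M(s)=L(s)+EP,\qquad M_\alpha=L_\alpha+EP,\qquad M=M_0 .$$

This replaces the first block by $E(s+1-\Lambda)$ and leaves the second unchanged. *From now on, Case II includes the assumptions that $I$ is bounded and that no eigenvalue has positive real part.*

**Lemma 6.** Let $g\in H^1(I\times(0,1))$, with $g(t_0)=0$ in Case II. Then

$$\|g\|_X+\|(1+\partial_t)Pg\|_{L^2}\le C\|Mg\|_Y .$$

In Case I, the equation $Mw=F$ has a solution $w\in X$ for every $F\in Y$.

*Proof.* We have $PM(s)^{-1}=(s+1-\Lambda)^{-1}R$. So $M(s)^{-1}$ and $(1+s)PM(s)^{-1}$ are uniformly bounded on $i\mathbb R$ as maps into $C[0,1]$. Case I follows from Plancherel's theorem.

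In Case II both functions are bounded and holomorphic in $\operatorname{Re}s>0$. By the Paley–Wiener theorem, the corresponding multipliers are causal. Extend $g$ by zero for $t<t_0$ and in any $H^1$ way for $t>t_1$. Then $g=M^{-1}(\mathbf 1_IMg)$ on $I$, and the estimate follows. ∎

### 3.3 Perturbing the speeds

**Proposition 7.** There are $\delta_0,\gamma,C>0$ such that the following holds for every matrix $\alpha$ with $\|\alpha\|_{W^{1,\infty}}\le\delta_0$ and every function $\varphi(t)$ with $|\varphi'|\le\gamma$.

In Case I, if $e^\varphi F\in Y$, then $M_\alpha w=F$ has a unique solution with $e^\varphi w\in X$, and

$$\|e^\varphi w\|_X\le C\|e^\varphi F\|_Y. \tag{4}$$

In Case II, all $w\in H^1(I\times(0,1))$ satisfy

$$\|e^\varphi w\|_X+\sup_{t\in I}e^{\varphi(t)}\langle w\rangle_t\le C\big(\|e^\varphi M_\alpha w\|_Y+e^{\varphi(t_0)}\langle w\rangle_{t_0}\big). \tag{5}$$

*Proof.* First let $\alpha$ be diagonal and $\varphi=0$. Apply Lemma 6 to $g=Sw$ and use (2). This gives

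$$\|Sw\|_X+\|Pw\|_{L^2}\le C\big(\|M_\alpha w\|_Y+\delta_0\|w\|_X+\langle w\rangle_{t_0}\big).$$

Together with Lemma 5, this proves both estimates for $w\in H^1$. The supremum in (5) comes from varying $t_1$. By mollification in $t$ and Friedrichs' lemma, (4) extends to all $w\in X$ with $M_\alpha w\in Y$. This proves uniqueness.

For existence, let $\Pi_\nu$ be the projection onto time frequencies $|\omega|\le\nu$. Replace $\alpha\partial_t$ by the bounded operator $\mathcal A=\sigma\Pi_\nu\alpha\partial_t\Pi_\nu$, where $0\le\sigma\le1$. The proof of (4) used only the following bounds, for each $x$:

$$\|S\mathcal A\|+\|\mathcal AS\|\le C\delta_0,\qquad \Big|\int v_j\,\mathcal A_{jj}v_j\,dt\Big|\le C\delta_0\|v_j\|_{L^2}^2 .$$

They hold uniformly in $\sigma$ and $\nu$. The method of continuity in $\sigma$, starting from Lemma 6, gives solutions $w_\nu$ for $\sigma=1$.

These are bounded in $X$, and $\partial_xw_\nu$ is bounded in $L^2_xH^{-1}_t$. As $\nu\to\infty$, a subsequence therefore converges weakly in $L^2(\mathbb R)$ for every $x$. The limit lies in $X$ and solves $M_\alpha w=F$.

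For general $\alpha$, strict hyperbolicity gives a matrix $\Gamma=1+O(\delta_0)$ in $W^{1,\infty}$ such that $\Gamma^{-1}A\Gamma=a_0+\alpha'$ is diagonal. Substitute $w=e^{-\varphi}\Gamma w'$. Multiply the differential equation by $e^\varphi\Gamma^{-1}$ and the boundary condition by $e^\varphi$. The resulting operator is $M_{\alpha'}$ plus an operator $X\to Y$ of norm $O(\delta_0+\gamma)$. Absorption and a Neumann series finish the proof. ∎

For functions on $\mathbb R\times[0,1]$ put

$$\|w\|_m=\sup_{x,\tau}\|w(\cdot,x)\|_{H^m(\tau,\tau+1)},$$

and use the same notation for pairs $F$. For $m\ge1$ this is an algebra norm, up to a constant.

**Lemma 8.** Let $m\ge3$, and let $\|\alpha\|_{W^{1,\infty}}+\|\alpha\|_m$ be small, depending on $m$. In Case I, the solution of $M_\alpha w=F$ with weight $\varphi=-\gamma|t|$ satisfies $\|w\|_m\le C_m\|F\|_m$.

*Proof.* Estimate (4) with $\varphi=-\gamma|t-\tau|$, for all $\tau$, bounds $\|w\|_0$. If $w_j=\partial_t^jw$ belongs to the weighted space, it satisfies

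$$M_\alpha w_j+(cw_j,0)=F_j,\qquad c=j\alpha_t,\qquad F_j=\partial_t^jF-\sum_{i=2}^j\binom ji(\partial_t^i\alpha\,w_{j-i+1},0).$$

For $1\le j\le m$ we have $\|F_j\|_0\le\|F\|_m+C\|w\|_{j-1}$. Since $c$ is small, (4) bounds $\|w_j\|_0$ inductively.

It remains to show, for $j<m$, that $\partial_tw_j$ belongs to the weighted space once $\|w\|_j<\infty$. In that case $\|\partial_tF_j\|_0<\infty$. Let $S_\nu=(1+\nu\partial_t)^{-1}$ and $v=\partial_tS_\nu w_j$. For any $g$ that is Lipschitz in $t$,

$$S_\nu(g\,\partial_tw_j)=gv-\nu S_\nu(g_tv).$$

Applying $\partial_tS_\nu$ to the equation therefore gives

$$M_\alpha v=S_\nu\partial_tF_j-\big(S_\nu(\alpha_tv)+cv-\nu S_\nu(c_tv)+S_\nu(c_tw_j),\ 0\big).$$

The function $c_t$ is bounded, and $S_\nu$ is uniformly bounded on the weighted spaces. For small $\nu$ the terms containing $v$ can be absorbed in (4). Thus $v$ stays bounded as $\nu\to0$, which proves the claim. ∎

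## 4. Proof of Theorem 1

We work with trajectories in exponentially weighted spaces, as in [12, 13]. We also use the classical device of bounding a high norm while contracting in a low one.

Write (1) as $Lu+\mathcal N(u,\lambda)=0$, where

$$\mathcal N(u,\lambda)=\big(\tilde a(x,u,\lambda)\partial_tu+\tilde f(x,u,\lambda),\ \tilde B(u_\partial,\lambda)\big).$$

Here $\tilde a=a-a_0$, and $\tilde f,\tilde B=O(|u|^2+|\lambda|)$.

Put $\eta=\gamma/(k+1)^2$. Choose $m$ so large that $\theta=1-(k+1)/m$ is positive and satisfies

$$(k+1)\theta^{k+1}>k. \tag{6}$$

Let $\varepsilon$ be small and $|\lambda|<\varepsilon^2$. Constants $C$ are independent of $\varepsilon$, while constants $C_\varepsilon$ may depend on it.

### Step 1. An equivalent system

Let $\chi(z)=\varepsilon\chi_1(z/\varepsilon)$, where $\chi_1\in C_c^\infty(Z;Z)$ is the identity on the unit ball. Consider

$$z'=\Lambda z+Pw,\qquad Mw+\mathcal N(\chi(z)+w,\lambda)=0, \tag{7}$$

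with $z(t)\in Z$. We do not require $Pw=0$.

The first equation gives $Lz=E(z'-\Lambda z)=EPw$, so $L(z+w)=Mw$. Given the first equation, and as long as $|z|\le\varepsilon$, the second therefore says exactly that $u=z+w$ solves (1).

The advantage of (7) is that $z$ has one more time derivative than $w$. If $z'=\Lambda z+Pw$ and $\|w\|_m\le C\varepsilon$, then

$$\|\chi(z)\|_{m+1}+\|\partial_x\chi(z)\|_\infty\le C\varepsilon. \tag{8}$$

Indeed, on a unit time interval where $\chi(z)\not\equiv0$, the ODE gives $\|z\|_{H^{m+1}}\le C\varepsilon$.

Moreover, $\partial_t\chi(z)=D\chi(z)(\Lambda z+Pw)$. For $|Pw|\le C\varepsilon$, this is a Lipschitz function of $(z,Pw)$ with constant independent of $\varepsilon$.

### Step 2. Existence and uniqueness

Write $\|w\|_{(\eta)}=\|e^{-\eta|t|}w\|_X$. The set

$$\mathfrak B=\{w:\ \|w\|_m\le\varepsilon,\ \|\partial_xw\|_\infty\le\varepsilon\}$$

is complete in this norm, by weak lower semicontinuity.

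Fix $\xi\in Z$. For $w\in\mathfrak B$, solve $z'=\Lambda z+Pw$ with $z(0)=\xi$. Put $v=\chi(z)+w$ and $\alpha=\tilde a(x,v,\lambda)$. Define $\mathcal Tw$ by

$$M_\alpha\mathcal Tw=-\big(\alpha\,\partial_t\chi(z)+\tilde f(x,v,\lambda),\ \tilde B(v_\partial,\lambda)\big).$$

By (8), $\alpha$ is $O(\varepsilon)$ in the norms of Lemma 8, and the right side is $O(\varepsilon^2)$ in $\|\cdot\|_m$. Lemma 8 and the equation give

$$\|\mathcal Tw\|_m+\|\partial_x\mathcal Tw\|_\infty\le C\varepsilon^2. \tag{9}$$

So $\mathcal T$ preserves $\mathfrak B$.

For two elements $w,\bar w$, the ODE gives $\|z-\bar z\|_{(\eta)}\le C\|w-\bar w\|_{(\eta)}$. Subtract the two equations and move $(\alpha-\bar\alpha)\partial_t\mathcal T\bar w$ to the right side. Then (4) yields

$$\|\mathcal Tw-\mathcal T\bar w\|_{(\eta)}\le C\varepsilon\|w-\bar w\|_{(\eta)}.$$

Hence (7) has a unique solution $(z_\xi,w_\xi)$ with $z_\xi(0)=\xi$ and $w_\xi\in\mathfrak B$. The difference estimate uses only bounds on first derivatives. Uniqueness therefore also holds among all $C^1$ solutions of (7) on $\mathbb R$ that satisfy

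$$|w|+|\partial_tw|+|\partial_xw|\le\varepsilon. \tag{10}$$

Define

$$W(\xi,\lambda)=w_\xi(0,\cdot),\qquad \Phi=\xi+W,\qquad G=\Lambda\xi+PW .$$

Uniqueness and translation invariance give $w_\xi(t)=W(z_\xi(t),\lambda)$. Thus $z_\xi'=G(z_\xi,\lambda)$. Once $G$ is known to be $C^k$, assertion 1 follows with $\mathcal U=\{|\xi|<\varepsilon,\ |\lambda|<\varepsilon^2\}$.

For assertion 2, given $u$, put

$$z(t)=\int_{-\infty}^te^{(\Lambda-1)(t-\tau)}Pu(\tau)\,d\tau,\qquad w=u-z .$$

Then $z'=\Lambda z+Pw$ and $|z|\le C\sup|u|$. For small $\delta$, the pair $(z,w)$ satisfies (7) and (10). It is therefore one of the solutions just constructed.

### Step 3. Smoothness

Let $\Delta^j$ denote the $j$-th forward difference in $p=(\xi,\lambda)$ with step $h$, where $|h|\le1$. We claim that for $1\le j\le k+1$ and $0\le i\le k$,

$$|\partial_t^i\Delta^j(z,w)|\le C_\varepsilon|h|^{j\theta^j}e^{j^2\eta|t|}. \tag{11}$$

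The nonlinear term in (7) is a smooth function $\mathcal G(x,V)$ of $V=(\lambda,z,Pw,w,\partial_tw)$. In the boundary component, $w$ stands for its traces. On the range considered, each derivative of $\mathcal G$ is bounded by some $C_\varepsilon$, because $\chi$ has compact support.

Assume (11) for orders below $j$. Let $q(\sigma)=\sum_{l=0}^j\binom\sigma l\Delta^lV$ be the Newton polynomial, so that $q(l)=V(p+lh)$ for $l=0,\dots,j$. Then

$$\Delta^j\mathcal G(V)=\int_{[0,1]^j}(\mathcal G\circ q)^{(j)}(\sigma_1+\dots+\sigma_j)\,d\sigma=\Big(\int D\mathcal G(q)\,d\sigma\Big)\Delta^jV+\rho_j .$$

By the chain rule, $\rho_j$ is bounded by sums of products $C_\varepsilon|q^{(i_1)}|\cdots|q^{(i_r)}|$ with $r\ge2$, $i_l\ge1$ and $\sum i_l=j$. Each $q^{(i)}$ is a bounded linear combination of translates of $\Delta^iV$. Since $\sum i_l^2\le j^2-1$, the induction hypothesis gives

$$|\rho_j|\le C_\varepsilon|h|^{j\theta^{j-1}}e^{(j^2-1)\eta|t|}.$$

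For $j=1$ there are no such products. We then let $\rho_1$ be the term containing $\Delta\lambda$, which obeys the same bound. For $j\ge2$ we have $\Delta^j\lambda=0$.

For each $\sigma$, the function $q(\sigma)$ is a bounded linear combination of solutions. Its components satisfy the linear ODE in (7), so (8) applies to them. It follows that the coefficient of $\partial_t\Delta^jw$ in the linear term is $O(\varepsilon)$ in $W^{1,\infty}$. The coefficients of $\Delta^jz$, $P\Delta^jw$ and $\Delta^jw$ are $O(\varepsilon)$ in $L^\infty$.

Now apply (4) with weight $e^{-j^2\eta|t|}$. The ODE gives

$$\|\Delta^jz\|_{(j^2\eta)}\le C\big(|\Delta^j\xi|+\|\Delta^jw\|_{(j^2\eta)}\big),$$

and $\Delta^j\xi=0$ for $j\ge2$. After absorption,

$$\|\Delta^jw\|_{(j^2\eta)}\le C_\varepsilon|h|^{j\theta^{j-1}} .$$

On each unit time interval we have

$$\|g\|_{C^k}\le C\|g\|_{H^{k+1}}\le C\|g\|_{L^2}^\theta\|g\|_{H^m}^{1-\theta}.$$

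With (9), this proves (11) for $w$. The ODE then proves it for $z$.

We use the classical difference characterization of Hölder spaces [14]. If a bounded continuous function has $(k+1)$-th differences $O(|h|^\sigma)$ with $k<\sigma<k+1$, then it is locally $C^{k,\sigma-k}$, with corresponding bounds.

By (6) and (11), this applies to $p\mapsto\partial_t^i(z,w)(0,x)$ for $i\le k$, uniformly in $x$. These maps are therefore $C^k$ with values in $C[0,1]$. For $p\in\mathcal U$, equation (1) expresses $\partial_x^lu$ as a smooth function of $x,\lambda,u,\dots,\partial_t^lu$. Hence $\Phi$ and $G$ have the stated regularity.

Finally, $(z,w)=0$ at $p=0$. For $\lambda=0$, estimate (11) with $j=1$ bounds the nonlinear term by $C_\varepsilon|\xi|^{2\theta}e^{2\eta|t|}$. Estimate (4) and interpolation give $|W(\xi,0)|\le C_\varepsilon|\xi|^{2\theta^2}$. By (6), $2\theta^2>1$, so $D_\xi W(0,0)=0$. ∎

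## 5. Proof of Theorem 2

**Lemma 9.** Assume the hypotheses of Theorem 2 on the linearization. Let $(z,w)$ solve (7) on $[t_0,t_1]$ and satisfy (10), with $\partial_t^jw$ Lipschitz for $j\le2$. Let $(\bar z,\bar w)$ be a global solution from Section 4 with the same $\lambda$. Then $\zeta=z-\bar z$ and $y=w-\bar w$ satisfy

$$
\begin{aligned}
\sup_t e^{\gamma t}[y](t)&\le C\big(e^{\gamma t_0}[y](t_0)+\varepsilon e^{\gamma t_1}|\zeta(t_1)|\big),\\
\sup_t e^{\gamma t}|\zeta(t)|&\le C\big(e^{\gamma t_0}[y](t_0)+e^{\gamma t_1}|\zeta(t_1)|\big).
\end{aligned}
$$

*Proof.* Put $v=\chi(z)+w$, $\bar v=\chi(\bar z)+\bar w$, $\tilde v=v-\bar v$ and $\alpha=\tilde a(x,v,\lambda)$. Then

$$\mathcal N(v,\lambda)-\mathcal N(\bar v,\lambda)=(\alpha\partial_t\tilde v+c_1\tilde v,\ c_2\tilde v_\partial).$$

The coefficients $c_1,c_2$ depend smoothly on $(v,\bar v,\partial_t\bar v,\lambda)$, or on their traces, and vanish at the origin. So $\alpha,c_1,c_2$ and their first time derivatives are $O(\varepsilon)$. Their second time derivatives are $O(\varepsilon+|\partial_t^2\tilde v|)$. Also $\tilde v$ and $\partial_t\tilde v$ are $O(\varepsilon)$.

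The ODE and the scaling of $\chi$ give

$$|\partial_t^i(\chi(z)-\chi(\bar z))|\le C\Big(|\zeta|+\sum_{l<i}|\partial_t^lPy|\Big)\qquad(i\le3).$$

For $i=3$ we use that $\partial_t^3\chi(z)$ is affine in $\partial_t^2Pw$ and that $\partial_t^2P\bar w=O(\varepsilon)$. Differentiating the equation for $y$ now gives, pointwise,

$$|M_\alpha\partial_t^jy|\le C\varepsilon\Big(|\zeta|+\sum_{i\le j}\big(|\partial_t^iy|+|\partial_t^iPy|\big)\Big)\qquad(j=0,1,2), \tag{12}$$

with traces in the boundary component. The cases $j=0,1$ imply, at each time,

$$\langle\partial_t^2y\rangle_t\le C([y]+\varepsilon|\zeta|),\qquad [y]\le C\big(\|y\|_{L^2}+\|\partial_ty\|_{L^2}+\langle\partial_t^2y\rangle_t+\varepsilon|\zeta|\big). \tag{13}$$

Let

$$N_y=\sum_{j\le2}\|e^{\gamma t}\partial_t^jy\|_X+\sup_te^{\gamma t}[y],\qquad N_\zeta=\|e^{\gamma t}\zeta\|_{L^2}+\sup_te^{\gamma t}|\zeta| .$$

Apply (5) to $\partial_t^jy$ for $j\le2$. The rank condition holds by (D). Bound $e^{\gamma t}(\|y\|_{L^2}+\|\partial_ty\|_{L^2})$ by integrating the time derivatives of the squared weighted norms from $t_0$. With (12) and (13), this gives

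$$N_y\le C\big(e^{\gamma t_0}[y](t_0)+\varepsilon N_y+\varepsilon N_\zeta\big).$$

Next solve $\zeta'=\Lambda\zeta+Py$ backward from $t_1$. Since $e^{(\gamma+\Lambda)t}$ decays exponentially as $t\to-\infty$,

$$N_\zeta\le C\big(e^{\gamma t_1}|\zeta(t_1)|+N_y\big).$$

For small $\varepsilon$, these two inequalities prove the lemma. ∎

Apply the lemma to two global solutions, with $t_1=0$ and $t_0\to-\infty$. We get

$$[w_\xi-w_{\xi'}](0)\le C\varepsilon|\xi-\xi'|. \tag{14}$$

Now let $u$ be as in Theorem 2, with $\delta\ll\varepsilon^2$. Define $z$ by $z'=\Lambda z+P(u-z)$ and $z(0)=\xi$, and put $w=u-z$. Then $[w-w_\xi](0)\le Cd$.

Suppose that $|z|\le\varepsilon$ and (10) hold on $[0,t_1]$. This is true for small $t_1$. Then $(z,w)$ solves (7) there. By translation invariance there is $\xi_1$ with $z_{\xi_1}(t_1)=z(t_1)$. Compare $(z,w)$ with $(z_{\xi_1},w_{\xi_1})$. Lemma 9 and (14) give

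$$\sup_{[0,t_1]}e^{\gamma t}([y]+|\zeta|)\le C[y](0)\le C(d+\varepsilon|\zeta(0)|).$$

Absorbing the last term,

$$[y](t)+|\zeta(t)|\le Cd\,e^{-\gamma t}\quad(0\le t\le t_1),\qquad |\xi_1-\xi|\le Cd. \tag{15}$$

In case (a), the bounds $|z|\le\varepsilon$ and (10) hold on all of $[0,T)$, directly from the definition of $z$.

In case (b), we have $|z_{\xi_1}|\le\delta$, so (15) gives $|z|\le C\delta$. By (9), (15) and the equation for $w$, the left side of (10) is at most $C(\varepsilon^2+\delta)$. Both bounds are strictly improved, so they persist on $[0,T)$.

Let $t_1\to T$, and pass to a subsequence along which $\xi_1\to\xi'$. By (14) and continuous dependence for the ODE, (15) passes to the limit. In particular $|z_{\xi'}|\le C\delta<\varepsilon$ on $[0,T)$. Since $[u-u_{\xi'}]\le C([y]+|\zeta|)$, the theorem follows. ∎

## 6. Proof of Theorem 3

Uniqueness in (7) gives $\Phi(0,\lambda)=0$ and $G(0,\lambda)=0$. By Theorem 1,

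$$\partial_x\Phi+a(x,\Phi,\lambda)\,D_\xi\Phi\,G=f(x,\Phi,\lambda),\qquad B(\Phi_\partial,\lambda)=0 .$$

Differentiate in $\xi$ at $0$. The injective map $D_\xi\Phi(0,\lambda)$ sends eigenvectors of $D_\xi G(0,\lambda)$ to eigenfunctions of the linearized problem with the same eigenvalue. Hence the eigenvalue of $D_\xi G(0,\lambda)$ near $i\omega_0$ is $s(\lambda)$.

The $C^k$ vector field $G$ thus has a simple, nonresonant pair of eigenvalues crossing the imaginary axis transversally. The Hopf theorem for ODEs [15] gives a locally unique $C^{k-1}$ branch of periodic orbits $z^r$. Put $u^r=\Phi(z^r,\lambda(r))$.

Theorem 1 gives existence and local uniqueness for (1). Here we use that $\Phi(\cdot,\lambda)$ is an embedding near $0$, so a small periodic $u$ comes from a periodic $z$.

Under the additional hypotheses, $\dim Z=2$. The nontrivial Floquet exponent of $z^r$ is

$$-r^2\lambda''(0)\operatorname{Re}s'(0)+o(r^2);$$

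see [15]. If it is positive, $z^r$ is unstable, and hence so is $u^r$.

If it is negative, $z^r$ is exponentially stable with asymptotic phase. Then hypothesis (b) of Theorem 2 holds for $\xi$ on this orbit and $d$ small. Theorem 2 and (14) give

$$[u-u^r(\cdot+\tau)](t)\le C_r\,d\,e^{-c_rt}$$

for some phase $\tau$ and some $c_r>0$. ∎

## 7. Proof of Theorem 4

Consider the system

$$
\begin{aligned}
&\partial_xu_1+\tfrac\pi2\partial_tu_1=0, &&\partial_xu_2+\tfrac{3\pi}2\partial_tu_2=u_1,\\
&\partial_xu_3+(2\pi+p)\partial_tu_3=0, &&\partial_xu_4+\tfrac{2\pi}3\partial_tu_4=0,\qquad \partial_xu_5+\tfrac{4\pi}3\partial_tu_5=0,
\end{aligned}
$$

where

$$p=\tfrac\pi2\sin\tfrac{3\pi x}2\;u_2-\sin\tfrac{\pi x}2\,\sin(\pi x)\;u_1 .$$

The boundary conditions, with $t$ suppressed, are

$$
\begin{aligned}
&u_1(0)=-\tfrac\pi2e^\lambda u_2(1),\qquad u_2(0)=0,\\
&u_3(0)=u_4(0)=\mu\big(u_5(1)-u_3(1)\big)+u_1(0),\qquad u_5(0)=u_4(1).
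\end{aligned}
$$

The first two components form an oscillator. The other three form two feedback paths of equal travel time $2\pi$, which cancel in the linearization.

**The spectrum.** Because of this cancellation,

$$\Xi(s)=1+\kappa\,m(s),\qquad \kappa=\tfrac\pi2e^\lambda,\qquad m(s)=e^{-\pi s}\frac{\sinh(\pi s/2)}{\pi s/2}.$$

We have $m(s)\to0$ as $|s|\to\infty$ in $\operatorname{Re}s\ge-1$. This proves assertion 1.

The number $m(i\omega)$ is real and negative only for $|\omega|=1,5,9,\dots$, where it equals $-2/(\pi|\omega|)$. So for $0\le\kappa<5\pi/2$, the only imaginary zeros are $\pm i$, at $\kappa=\pi/2$.

Increasing $\kappa$ from $0$ shows that there are no zeros with $\operatorname{Re}s>0$ when $\kappa\le\pi/2$. There are finitely many zeros with $\operatorname{Re}s\ge-1$, which gives the spectral gap. Finally, $(m'/m)(i)=-\pi+i$. Hence $i$ is a simple zero, and $s'(0)=1/(\pi-i)$ has positive real part. This proves assertion 2.

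**Condition (D).** All $\beta_j$ vanish. The matrix $(|K_{ij}|)$ is block triangular, with one nilpotent block and the block

$$\begin{pmatrix}\mu&0&\mu\\ \mu&0&\mu\\0&1&0\end{pmatrix}.$$

Its spectral radius is less than $1$ for $\mu<\frac12$ and equals $1$ for $\mu=\frac12$. This proves assertion 3.

**Nonexistence.** Let $\mu=\frac12$ and $|\lambda|<\log5$. Let $u$ be a periodic solution, and put $y(t)=u_3(t,0)$.

If $(u_1,u_2)=0$, then $u_3(t,1)=u_5(t,1)=y(t-2\pi)$. This forces $y=0$ and $u=0$.

Otherwise, expand $(u_1,u_2)$ in a Fourier series. We find that $\lambda=0$, that the period is a multiple of $2\pi$, and that after a time shift

$$u_1=r\sin\big(t-\tfrac{\pi x}2\big),\qquad u_2=\tfrac{2r}\pi\sin\tfrac{\pi x}2\,\sin(t-\pi x)$$

for some $r>0$. The product-to-sum formula then gives

$$p=r\sin^2\tfrac{\pi x}2\,\sin(t-2\pi x).$$

Along a characteristic of $u_3$, the variable $\sigma=t-2\pi x$ satisfies $d\sigma/dx=r\sin^2(\pi x/2)\sin\sigma$. Let $\phi$ be the flow of $\dot\sigma=\sin\sigma$ at time $-r/2$. Then $u_3(t,1)=y(\phi(t-2\pi))$, and the boundary condition reads

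$$y(t)=\tfrac12\big(y(t-2\pi)-y(\phi(t-2\pi))\big)+r\sin t .$$

The map $\phi$ commutes with translation by $2\pi$. Averaging $y$ over its finitely many $2\pi$-translates gives a continuous $2\pi$-periodic function $\bar y$ with

$$\bar y+\bar y\circ\phi=2r\sin t .$$

Since $\phi$ fixes $0$ and $\pi$, we have $\bar y(0)=\bar y(\pi)=0$.

Put $Y(\tau)=\bar y(2\arctan e^\tau)$. Then $Y(\tau)\to0$ as $\tau\to\pm\infty$, and

$$Y(\tau)+Y(\tau-r/2)=2r\operatorname{sech}\tau .$$

Multiply by $e^{-2\pi i\tau/r}$ and integrate over $[-N,N]$. The two integrals on the left cancel, except over two end intervals of length $r/2$. So the left side tends to $0$ as $N\to\infty$. The right side tends to $2\pi r\operatorname{sech}(\pi^2/r)\ne0$. This contradiction proves assertion 4. ∎

The obstruction is exponentially small in the amplitude $r$, so it is invisible at every finite order of an expansion in $r$.
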